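# A short proof that cofibrantly KZ-generated factorisation systems are lax orthogonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note has two purposes. The first is to give a short proof of López Franco's theorem that cofibrantly KZ-generated algebraic weak factorisation systems are lax orthogonal, including its versions for double categories of generators and for an arbitrary lax orthogonal system on the base of enrichment. The proof uses a single comma object, and needs neither colimits nor smallness of the generators. The second is to show, by an example built from posets, that the theorem fails if no limits are assumed.

## 1. Introduction

A lax orthogonal factorisation system (LOFS), in the sense of Clementino and López Franco [5], is an algebraic weak factorisation system (AWFS) on a 2-category whose comonad and monad are lax idempotent. Its chosen diagonal fillers have a universal property like that of a left Kan extension. This note concerns the LOFSs that are specified by generators.

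AWFSs are due to Grandis and Tholen [7], and their cofibrant generation was developed by Garner [6] and by Bourke and Garner [4]. In the variant that López Franco calls *cofibrant KZ-generation* [14], the right morphisms are those equipped with universal fillers against the generators. More generally, one fixes an AWFS $(\mathsf E,\mathsf M)$ on a base of enrichment $\mathcal V\subseteq\mathbf{Cat}$, and asks that the functors sending a diagonal to its square be $\mathsf M$-algebras. Theorems 7.1 and 7.2 of [14] show, under completeness and cocompleteness hypotheses, that an AWFS generated in this way is lax orthogonal when $(\mathsf E,\mathsf M)$ is.

The proof in [14] takes place in categories of monads. It describes lax idempotency as co-orthogonality to a family of monad morphisms, following Kelly and Lack [10]. It transports these morphisms by right Kan extension and exhibits the generated monad as a reflection. For double categories of generators it then uses Kelly's theorem on algebraic colimits of monads [8].

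We work with the algebras instead. A 2-monad is lax idempotent precisely when the comma object $A\downarrow w$ of an *arbitrary* morphism $w\colon B\to A$ between algebras is again an algebra, in a suitable sense. This property passes at once to pullbacks and equalisers of categories of algebras, and those are the two constructions that define cofibrant generation. The only hypothesis left is that these comma objects exist. Cocompleteness and the smallness of the generators disappear. So does the requirement, in [14, Thm. 7.2], that other systems of generators also generate LOFSs, provided $(\mathsf E,\mathsf M)$ is lax orthogonal. As in those two theorems, the generated AWFS is assumed to exist; we do not revisit the existence results of [14].

The idea of detecting lax idempotency with comma objects is not ours. The closest earlier work is Bourke's characterisation of lax idempotent pseudomonads by colax bilimits of arrows [3, Thm. 3.1 and §4], whose argument he traces to [2] and [13]. Our Proposition 4.2 is a strict form of that characterisation, and its first half also follows from Lack's theorem on limits of lax morphisms [12, Thm. 3.2]. In the order-enriched case, inserters play a similar role in [1]. What we add is the application to cofibrant generation, a direct proof of the strict characterisation that uses no lax morphisms or coherence conditions, and the counterexample. None of these earlier results is assumed below.

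The note is organised as follows. Sections 2 and 3 fix the definitions. Section 4 contains the argument with comma objects, and Section 5 deduces the theorems. Section 6 gives the counterexample. Appendix A proves the three standard facts about lax idempotency that we use.

## 2. Background on 2-monads and factorisation systems

As in [14], $\mathcal V$ is a cocomplete full sub-2-category of $\mathbf{Cat}$ that contains the arrow category $\mathbf 2$ and is closed under limits and exponentials. Thus $\mathcal V$-categories, $\mathcal V$-functors and $\mathcal V$-monads are in particular 2-categories, 2-functors and 2-monads. We write composition and whiskering with a dot, and vertical composition of 2-cells with $\circ$.

### 2.1. Lax idempotent 2-monads

Let $\mathsf T=(T,\eta,\mu)$ be a 2-monad on a 2-category $\mathcal K$. Algebras are always strict algebras. A morphism of $\mathcal K$ between algebras is called *strict* if it commutes with the algebra structures. For any algebra $A$, restriction along $\eta_X$ is a bijection from strict morphisms $TX\to A$ to morphisms $X\to A$.

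One calls $\mathsf T$ *lax idempotent* if there is a modification $\delta$ from $T\eta$ to $\eta T$ with $\mu\cdot\delta=1$ and $\delta\cdot\eta=1$; see [10, 11]. By Lemma A.1, this is equivalent to the following condition.

> **Extension property.** For every algebra $A$, every strict $s\colon TX\to A$ and every morphism $w\colon TX\to A$ of $\mathcal K$, the map $\gamma\mapsto\gamma\cdot\eta_X$ is a bijection from 2-cells $s\Rightarrow w$ to 2-cells $s\cdot\eta_X\Rightarrow w\cdot\eta_X$.

A 2-comonad is lax idempotent if it is so as a 2-monad on $\mathcal K^{\mathrm{op}}$.

### 2.2. Lax orthogonal factorisation systems

A $\mathcal V$-enriched AWFS $(\mathsf L,\mathsf R)$ on a $\mathcal V$-category $\mathcal C$ factors each morphism $\mathcal V$-functorially as $f=Rf\cdot Lf$, through an object $Kf$. On a morphism $x=(h,k)$ of $\mathcal C^{\mathbf 2}$ we have $Lx=(h,Kx)$ and $Rx=(Kx,k)$. The factorisation carries a $\mathcal V$-comonad $\mathsf L=(L,\Phi,\Sigma)$ and a $\mathcal V$-monad $\mathsf R=(R,\Lambda,\Pi)$ on $\mathcal C^{\mathbf 2}$, related by a distributive law, with
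$$\Phi_f=(1,Rf),\qquad \Sigma_f=(1,\sigma_f),\qquad \Lambda_f=(Lf,1).$$
The AWFS is *lax orthogonal*, or a LOFS, if $\mathsf L$ and $\mathsf R$ are lax idempotent. It suffices that $\mathsf R$ be so (Lemma A.2).

A *rali* is a morphism equipped with a left adjoint whose unit is an identity. The ralis in $\mathcal V$ are the algebras of a LOFS on $\mathcal V$ (Example A.3).

### 2.3. Colax limits of morphisms

A *colax limit* of a morphism $w\colon B\to A$ in $\mathcal K$ is a comma object $A\downarrow w$. It consists of
$$p\colon P\to A,\qquad q\colon P\to B,\qquad \lambda\colon p\Rightarrow w\cdot q,$$
such that, for each $Z$, the assignment $v\mapsto(p\cdot v,\ q\cdot v,\ \lambda\cdot v)$ is an isomorphism from $\mathcal K(Z,P)$ to the comma category $\mathcal K(Z,A)\downarrow\mathcal K(Z,w)$.

A complete $\mathcal V$-category has these limits: pull back the codomain projection $\{\mathbf 2,A\}\to A$ along $w$. Like all weighted limits, they are preserved by representables and can be computed pointwise in functor categories [9, Ch. 3]. In particular, $\mathcal C^{\mathbf 2}$ has them if $\mathcal C$ does.

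## 3. Categories of lifting operations

We recall the definitions of [14, §§3, 5], which follow [4, §8]. Fix a $\mathcal V$-enriched AWFS $(\mathsf E,\mathsf M)$ on $\mathcal V$ and a $\mathcal V$-category $\mathcal C$.

Let $U\colon\mathcal J\to\mathcal C^{\mathbf 2}$ be a $\mathcal V$-functor. Define $W\colon\mathcal C^{\mathbf 2}\to[\mathcal J^{\mathrm{op}},\mathcal V^{\mathbf 2}]$ by letting $W(g)(j)$ be the functor
$$\mathcal C(\operatorname{cod}Uj,\operatorname{dom}g)\longrightarrow\mathcal C^{\mathbf 2}(Uj,g),\qquad d\longmapsto(d\cdot Uj,\ g\cdot d).$$
If $\mathcal J$ is large, we regard $[\mathcal J^{\mathrm{op}},\mathcal V^{\mathbf 2}]$ as a 2-category in a larger universe.

The domain of $W(g)(j)$ is naturally isomorphic to $\mathcal C^{\mathbf 2}(1_{\operatorname{cod}Uj},g)$. So both its domain and its codomain are representable in $g$, and therefore **$W$ preserves colax limits of morphisms**.

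The monad $\mathsf M$ acts pointwise on $[\mathcal J^{\mathrm{op}},\mathcal V^{\mathbf 2}]$. If $\mathsf M$ is lax idempotent, so is the pointwise monad: apply $\delta$ pointwise. The $\mathcal V$-category $\mathcal J^{\pitchfork}$ over $\mathcal C^{\mathbf 2}$ is the pullback along $W$ of the category of algebras of the pointwise monad. Its objects are the morphisms $g$ together with an $\mathsf M$-algebra structure on $Wg$. Its morphisms are the squares $v$ for which $Wv$ is strict.

Now let $\mathbb J=(\mathcal J\rightrightarrows\mathcal J_0)$ be a category internal to $\mathcal V$-categories, with an internal functor $U$ to the internal category $\mathbb S\mathrm q(\mathcal C)=(\mathcal C^{\mathbf 2}\rightrightarrows\mathcal C)$ of squares. Let $\mathcal J_2=\mathcal J\times_{\mathcal J_0}\mathcal J$, regarded over $\mathcal C^{\mathbf 2}$ by sending a composable pair $(i,j)$ to $U(j\bullet i)=Uj\cdot Ui$.

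The functor $W(g)(j\bullet i)$ is the composite of $W(g)(j)$ with a pullback of $W(g)(i)$. Algebras for an AWFS can be functorially composed and pulled back [4, §§2–3]. Hence an object of $\mathcal J^{\pitchfork}$ provides two $\mathsf M$-algebra structures on $W(g)(j\bullet i)$, the given one and the composite one. These define $\mathcal V$-functors $F$ and $G$ over $\mathcal C^{\mathbf 2}$, and $\mathbb J^{\pitchfork\!\pitchfork}$ is their equaliser:
$$\mathbb J^{\pitchfork\!\pitchfork}\longrightarrow\mathcal J^{\pitchfork}\ \overset{F}{\underset{G}{\rightrightarrows}}\ \mathcal J_2^{\pitchfork}.\tag{3.1}$$
All we shall use about $F$ and $G$ is that they commute with the forgetful functors.

**Definition 3.2.** An AWFS $(\mathsf L,\mathsf R)$ on $\mathcal C$ is *cofibrantly $(\mathsf E,\mathsf M)$-generated* by $\mathcal J$ if $\mathsf R\text{-Alg}\cong\mathcal J^{\pitchfork}$, and by $\mathbb J$ if $\mathsf R\text{-Alg}\cong\mathbb J^{\pitchfork\!\pitchfork}$. When the $\mathsf M$-algebras are the ralis, one speaks of *cofibrant KZ-generation*.

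The isomorphisms here are over $\mathcal C^{\mathbf 2}$ and respect vertical composition. Our proof needs only the underlying isomorphisms of ordinary categories over $\mathcal C^{\mathbf 2}$.

## 4. Colax limits of algebras

By a *category over* a 2-category $\mathcal K$ we mean a category $\mathcal A$ with a faithful functor to the underlying category of $\mathcal K$. An object of $\mathcal A$ lying over $P$ is an *$\mathcal A$-structure* on $P$. A morphism of $\mathcal K$ between objects of $\mathcal A$ is *strict* if it comes from $\mathcal A$.

**Definition 4.1.** We say that $\mathcal A$ *lifts colax limits* if the following holds for all objects $A,B$ of $\mathcal A$, every morphism $w\colon B\to A$ of $\mathcal K$, strict or not, and every colax limit $(P,p,q,\lambda)$ of $w$.

- (a) Exactly one $\mathcal A$-structure on $P$ makes $p$ and $q$ strict.
- (b) For this structure and any object $Z$ of $\mathcal A$, a morphism $v\colon Z\to P$ is strict whenever $p\cdot v$ and $q\cdot v$ are.

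**Proposition 4.2.** *Let $\mathsf T$ be a 2-monad on $\mathcal K$.*

1. *If $\mathsf T$ is lax idempotent, then $\mathsf T\text{-Alg}$ lifts colax limits.*
2. *The converse holds if $\mathcal K$ has colax limits of morphisms.*

*Proof.* (1) Let $a$ and $b$ be the algebra structures of $A$ and $B$. By the extension property, there is a unique 2-cell $a\cdot Tp\Rightarrow w\cdot b\cdot Tq$ that restricts along $\eta_P$ to $\lambda$. It defines a morphism $e\colon TP\to P$ with
$$p\cdot e=a\cdot Tp,\qquad q\cdot e=b\cdot Tq,\qquad e\cdot\eta_P=1.$$
We claim that, for any algebra $(Z,z)$ and any $v\colon Z\to P$ with $p\cdot v$ and $q\cdot v$ strict,
$$v\cdot z=e\cdot Tv.\tag{4.3}$$
Both sides give the strict morphism $a\cdot T(p\cdot v)$ when composed with $p$, and both give $b\cdot T(q\cdot v)$ when composed with $q$. Whiskering the two sides with $\lambda$ therefore gives parallel 2-cells out of a strict morphism $TZ\to A$. Both 2-cells restrict along $\eta_Z$ to $\lambda\cdot v$, so they are equal by the extension property. This proves (4.3).

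Taking $(Z,z)=(TP,\mu_P)$ and $v=e$ in (4.3) shows that $e$ is an algebra structure. It makes $p$ and $q$ strict by construction, and (4.3) is condition (b). If $e'$ is another algebra structure making $p$ and $q$ strict, then (4.3) with $(Z,z)=(P,e')$ and $v=1$ gives $e'=e$.

(2) We verify the extension property. Let $s,w\colon TX\to A$, with $s$ strict, and give the colax limit $P$ of $w$ the algebra structure of (a). Whiskering with $\lambda$ identifies

- the morphisms $v\colon TX\to P$ such that $p\cdot v=s$ and $q\cdot v=1$ with the 2-cells $s\Rightarrow w$;
- the morphisms $u\colon X\to P$ such that $p\cdot u=s\cdot\eta_X$ and $q\cdot u=\eta_X$ with the 2-cells $s\cdot\eta_X\Rightarrow w\cdot\eta_X$.

Every such $v$ is strict, by (b). Every such $u$ equals $v\cdot\eta_X$ for a unique strict $v$. This $v$ satisfies $p\cdot v=s$ and $q\cdot v=1$, since these are equations between strict morphisms that hold after restriction along $\eta_X$. So $v\mapsto v\cdot\eta_X$ is a bijection between the two sets of morphisms. On the corresponding 2-cells it is $\gamma\mapsto\gamma\cdot\eta_X$. ∎

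**Lemma 4.4.**

1. *Let $W\colon\mathcal K\to\mathcal K'$ be a 2-functor that preserves colax limits of morphisms. If a category over $\mathcal K'$ lifts colax limits, so does its pullback along $W$.*
2. *Let $F,G\colon\mathcal A\to\mathcal B$ be functors over $\mathcal K$. If $\mathcal A$ and $\mathcal B$ lift colax limits, so does the equaliser of $F$ and $G$.*

*Proof.* (1) In the pullback, a structure on $P$ is a structure on $WP$, and $v$ is strict exactly when $Wv$ is. Since $WP$ is a colax limit of $Ww$, conditions (a) and (b) for $P$ follow from the same conditions for $WP$.

(2) By faithfulness, the equaliser is the full subcategory of $\mathcal A$ on the objects where $F$ and $G$ agree. Let $A$ and $B$ be such objects, and give the colax limit $P$ of $w\colon B\to A$ its $\mathcal A$-structure. Then $FP$ and $GP$ are two $\mathcal B$-structures that make the projections to $FA=GA$ and $FB=GB$ strict. They coincide by (a) for $\mathcal B$. So $P$ lies in the equaliser, which inherits (a) and (b) from $\mathcal A$. ∎

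## 5. Lax orthogonality of cofibrantly generated AWFSs

**Theorem 5.1.** *Let $(\mathsf E,\mathsf M)$ be a LOFS on $\mathcal V$, and let $\mathcal C$ be a $\mathcal V$-category with colax limits of morphisms. Every AWFS on $\mathcal C$ that is cofibrantly $(\mathsf E,\mathsf M)$-generated by a $\mathcal V$-category or by an internal category, small or not, is lax orthogonal. In particular, every cofibrantly KZ-generated AWFS on $\mathcal C$ is lax orthogonal.*

*Proof.* The algebras for the pointwise monad $\mathsf M$ lift colax limits, by Proposition 4.2(1). By Lemma 4.4(1), so does $\mathcal J^{\pitchfork}$ for every $\mathcal J$ over $\mathcal C^{\mathbf 2}$. By Lemma 4.4(2) applied to (3.1), so does $\mathbb J^{\pitchfork\!\pitchfork}$ for every $\mathbb J$.

Thus, if $(\mathsf L,\mathsf R)$ is generated in either way, $\mathsf R\text{-Alg}$ lifts colax limits. As $\mathcal C^{\mathbf 2}$ has colax limits of morphisms, Proposition 4.2(2) shows that $\mathsf R$ is lax idempotent. Then so is $\mathsf L$, by Lemma A.2. ∎

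This contains [14, Thm. 7.1], where $\mathcal C$ is complete and cocomplete and the generators form a small $\mathcal V$-category. In [14, Thm. 7.2], $(\mathsf E,\mathsf M)$ may be any AWFS. There $\mathcal C$ is complete, $\mathbb J$ is small, and every small $\mathcal V$-category over $\mathcal C^{\mathbf 2}$ is assumed to generate a LOFS. That result is a special case of the next one.

**Theorem 5.2.** *Let $(\mathsf E,\mathsf M)$ be any $\mathcal V$-enriched AWFS on $\mathcal V$, let $\mathcal C$ be a $\mathcal V$-category with colax limits of morphisms, and let $\mathbb J$ be an internal category over $\mathbb S\mathrm q(\mathcal C)$. If $\mathcal J$ and $\mathcal J_2$ cofibrantly $(\mathsf E,\mathsf M)$-generate LOFSs, then any AWFS cofibrantly $(\mathsf E,\mathsf M)$-generated by $\mathbb J$ is lax orthogonal.*

*Proof.* By hypothesis, $\mathcal J^{\pitchfork}$ and $\mathcal J_2^{\pitchfork}$ are isomorphic over $\mathcal C^{\mathbf 2}$ to categories of algebras for lax idempotent 2-monads. They lift colax limits by Proposition 4.2(1), and so does $\mathbb J^{\pitchfork\!\pitchfork}$ by Lemma 4.4(2). Now apply Proposition 4.2(2) and Lemma A.2. ∎

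## 6. A counterexample without colax limits

The hypothesis on $\mathcal C$ in Theorem 5.1 cannot be deleted, even when there is one generator and the underlying category is locally finitely presentable.

**Example 6.1.** Take $\mathcal V=\mathbf{Ord}$, the category of posets, with the LOFS $(\mathsf E,\mathsf M)$ of ralis. It factors $f\colon A\to B$ through the set $Kf=A\sqcup B$, ordered by the orders of $A$ and $B$ together with $b\le a$ whenever $b\le f(a)$. On squares, $K(h,k)=h\sqcup k$.

For monotone maps $u,v\colon X\to Y$, write $u\sqsubseteq v$ if $u\le v$ pointwise and there is a finite set $S\subseteq Y$ that contains $u(x)$ and $v(x)$ whenever these two elements differ. The relation $\sqsubseteq$ is transitive, as one sees by taking the union of the two finite sets. It is preserved by composition on either side. So it defines an $\mathbf{Ord}$-category $\mathcal C$ with the same underlying category as $\mathbf{Ord}$.

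If $h\sqsubseteq h'$ and $k\sqsubseteq k'$, then $h\sqcup k\sqsubseteq h'\sqcup k'$. Hence the ordinary AWFS underlying $(\mathsf E,\mathsf M)$ is also an $\mathbf{Ord}$-enriched AWFS on $\mathcal C$, which we call $(\mathsf L,\mathsf R)$.

Let $\mathcal J$ consist of the single morphism $\varnothing\to1$. The poset $\mathcal C(\varnothing,X)$ is a point, and $\mathcal C(1,X)$ is $X$ with its own order, so $Wg\cong g$. Thus $\mathcal J^{\pitchfork}$ consists of the ralis of $\mathbf{Ord}$ and the squares that commute with their left adjoints, ordered as in $\mathcal C^{\mathbf 2}$. This is $\mathsf R\text{-Alg}$. The vertical compositions agree, because a monotone map has at most one left adjoint. Therefore $(\mathsf L,\mathsf R)$ is cofibrantly KZ-generated.

However, $\mathsf R$ does not have the extension property. Give $\mathbb N$ its usual order. The free algebra on $\varnothing\to\mathbb N$ is $1_{\mathbb N}$. The map $g\colon\mathbb N\to1$ is an algebra, with left adjoint picking out $0$. Consider the squares
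$$s=(\mathrm{const}_0,\,g),\qquad w=(1_{\mathbb N},\,g)$$
from $1_{\mathbb N}$ to $g$. The first is strict, and the two have the same restriction along the unit. The extension property would give $\mathrm{const}_0\sqsubseteq1_{\mathbb N}$, which is false because no finite set contains all positive integers. So $(\mathsf L,\mathsf R)$ is not lax orthogonal.

## Appendix A. Lax idempotent 2-monads

The statements in this appendix are known; we include proofs to keep the note self-contained. The first is the strict form of the description of lax idempotent monads by left Kan extensions [15].

**Lemma A.1.** *A 2-monad is lax idempotent if and only if it has the extension property.*

*Proof.* Suppose $\delta$ is given. Let $(A,a)$ be an algebra and let $s,w\colon TX\to A$, with $s$ strict. For $\alpha\colon s\cdot\eta_X\Rightarrow w\cdot\eta_X$ put
$$\bar\alpha=(a\cdot Tw\cdot\delta_X)\circ(a\cdot T\alpha).$$
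This is a 2-cell from $a\cdot Ts\cdot T\eta_X=s$ to $a\cdot Tw\cdot\eta_{TX}=w$. From $\delta\cdot\eta=1$ and the 2-naturality of $\eta$ we get $\bar\alpha\cdot\eta_X=\alpha$. For $\gamma\colon s\Rightarrow w$, the interchange law gives
$$\overline{\gamma\cdot\eta_X}=(a\cdot T\gamma\cdot\eta_{TX})\circ(a\cdot Ts\cdot\delta_X)=\gamma\circ(s\cdot\mu_X\cdot\delta_X)=\gamma.$$

Conversely, assume the extension property. As $T\eta_X$ is strict and $T\eta_X\cdot\eta_X=\eta_{TX}\cdot\eta_X$, there is a unique $\delta_X\colon T\eta_X\Rightarrow\eta_{TX}$ with $\delta_X\cdot\eta_X=1$. It remains to check that $\mu_X\cdot\delta_X=1$, and that $T^2f\cdot\delta_X=\delta_Y\cdot Tf$ for $f\colon X\to Y$. Each equation compares parallel 2-cells out of a strict morphism with domain $TX$, and both sides restrict along $\eta_X$ to identities. So both equations hold. ∎

The next statement is from [5].

**Lemma A.2.** *If the monad of an enriched AWFS $(\mathsf L,\mathsf R)$ is lax idempotent, so is its comonad.*

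*Proof.* We need a modification $\delta$ from $L\Phi$ to $\Phi L$ with $\Phi\cdot\delta=1$ and $\delta\cdot\Sigma=1$. Consider the morphisms
$$R\Phi_f=(K\Phi_f,\ Rf),\qquad w_f=(RLf,\ Rf)$$
from $RLf$ to $Rf$. The first is strict, and both restrict along $\Lambda_{Lf}=(L^2f,1)$ to $(Lf,Rf)$. By the extension property, there is a unique 2-cell $R\Phi_f\Rightarrow w_f$ that restricts to the identity. It has the form $(d_f,1)$, where
$$d_f\colon K\Phi_f\Rightarrow RLf,\qquad d_f\cdot L^2f=1,\qquad Rf\cdot d_f=1.$$
Hence $\delta_f=(1,d_f)$ is a 2-cell $L\Phi_f\Rightarrow\Phi_{Lf}$ with $\Phi_f\cdot\delta_f=1$.

For $x\colon f\to f'$, the 2-cells $Rx\cdot(d_f,1)$ and $(d_{f'},1)\cdot RLx$ are parallel, have the strict source $R(x\cdot\Phi_f)$, and restrict to identities. They are therefore equal. So $Kx\cdot d_f=d_{f'}\cdot KLx$, which says that $\delta$ is a modification.

Finally, $d_f\cdot\sigma_f$ is an endomorphism of $1_{Kf}$ by the counit laws, and $(d_f\cdot\sigma_f,1)$ is an endomorphism of the strict morphism $1_{Rf}$. Its restriction along $\Lambda_f$ is $(d_f\cdot L^2f,1)$, an identity. Thus $d_f\cdot\sigma_f=1$, that is, $\delta_f\cdot\Sigma_f=1$. ∎

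**Example A.3.** We check that the AWFS $(\mathsf E,\mathsf M)$ of ralis on $\mathcal V$, described in [14, §2.4], is lax orthogonal. For $f\colon A\to B$, the object $Kf$ is universal among those equipped with
$$i=Ef\colon A\to Kf,\qquad t\colon B\to Kf,\qquad \kappa\colon t\cdot f\Rightarrow i.$$
The free rali $Mf$ is defined by $Mf\cdot i=f$, $Mf\cdot t=1$ and $Mf\cdot\kappa=1$. Its left adjoint is $t$.

Let $g$ be a rali with left adjoint $\ell$, so that whiskering with $g$ is a bijection from 2-cells $\ell\cdot x\Rightarrow y$ to 2-cells $x\Rightarrow g\cdot y$. Let $(s_0,s_1)$ and $(w_0,w_1)$ be morphisms $Mf\to g$, the first strict, so that $s_0\cdot t=\ell\cdot s_1$. A 2-cell between their restrictions is a pair $\alpha\colon s_0\cdot i\Rightarrow w_0\cdot i$ and $\beta\colon s_1\Rightarrow w_1$ with $g\cdot\alpha=\beta\cdot f$. We must find a unique $\gamma\colon s_0\Rightarrow w_0$ with $\gamma\cdot i=\alpha$ and $g\cdot\gamma=\beta\cdot Mf$.

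The second condition forces $\gamma\cdot t$ to be the unique $\tau\colon\ell\cdot s_1\Rightarrow w_0\cdot t$ with $g\cdot\tau=\beta$. By the universal property of $Kf$, the pair $(\alpha,\tau)$ determines a unique $\gamma$ provided that
$$(w_0\cdot\kappa)\circ(\tau\cdot f)=\alpha\circ(s_0\cdot\kappa).$$
Both sides have source $\ell\cdot s_1\cdot f$, so we may compare them after whiskering with $g$. The equation then reads $\beta\cdot f=g\cdot\alpha$, which holds. Lastly, $g\cdot\gamma=\beta\cdot Mf$, since the two sides agree on $i$ and on $t$. So $\mathsf M$ has the extension property, and Lemmas A.1 and A.2 apply.
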